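# Maximal efficiency of a daemonic quantum battery charged by thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum battery can be charged by letting it thermalize while strongly coupled to a charger, and a measurement on the charger increases the energy it delivers. Numerical examples have shown that the measurement can also raise the efficiency, even after paying for memory erasure. We determine the optimal efficiency of this cycle. For any finite battery, temperature and delivered energy, the least dissipated work over all chargers, couplings and measurements is the minimum of a relative entropy under a majorization constraint. We prove the lower bound and construct finite chargers that approach it, erasure included. We also bound the efficiency of every cycle without measurement. For one spin both optima have closed forms, and the measured one is strictly higher at every output. For $N$ spins at small output, measurement reduces the least dissipation by the factor $(N+1)^2/4N$. In a range of temperatures that widens with $N$, the optimal daemonic efficiency tends to one, while that of every unmeasured cycle with the same output tends to zero.

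## I. Introduction

Quantum batteries store energy that can be retrieved by unitary operations [1], up to an amount called the ergotropy [2]. A battery in equilibrium with a strongly coupled charger can have ergotropy, and keeping it costs nothing. The cost arises when the coupling is switched off and on. References [3,4] introduced the corresponding thermodynamic cycle, and Refs. [5,6] studied finite-time and solid-state versions.

Araya Satriani and Barra [7] added a memory that measures the charger, so that the battery delivers its daemonic ergotropy [8]. They bounded the dissipated work by $T(H-I)$, where $H$ is the entropy of the outcomes and $I$ is the information gain. They also found numerically, in an Ising chain, that the measured cycle can be more efficient than the unmeasured one. Their bound vanishes for a projective measurement that commutes with the equilibrium state, however much energy is extracted. It therefore leaves open how efficient the cycle can be, and whether the advantage survives when the unmeasured cycle is given its best charger.

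Later work has bounded the net ergotropy of a thermal battery activated by a system at another temperature [9], included measurement and erasure costs in noisy energy measurements [10], and bounded the daemonic gain of a given state [11]. Collective enhancements of the work per unit of information have been reported in other devices [12]. To our knowledge, neither question above has been answered.

Here, we answer both. We obtain the exact optimal efficiency of the cycle of Ref. [7], Eqs. (6) and (7), and prove that its advantage over all unmeasured cycles is unbounded, Eqs. (23) and (24). The lower bounds start from the nonequilibrium second law [13] and the monotonicity of relative entropy [14]. The optimal charger adapts two known ideas: feedback can convert information into work reversibly [15], and a reversible process can be approximated with a sequence of slightly different thermal systems [16].

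Section II recalls the cycle and states the general results. Section III describes the charger that reaches the bound. Section IV treats batteries of one spin and of $N$ spins, and Section V concludes. The proofs are in the appendices.

## II. Least dissipation: Cycles with and without measurement

### A. The cycle

The battery has Hamiltonian $\hat H_b=\sum_{i=1}^d\epsilon_i|i\rangle\langle i|$, with $0=\epsilon_1\le\dots\le\epsilon_d=\Delta$ and $\Delta>0$. If there are degeneracies, we fix one such ordered basis. The charger is any finite-dimensional system, with any Hamiltonian $\hat H_c$ and any coupling $\hat V$. The two start in the Gibbs state $\hat\rho$ of $\hat H=\hat H_b+\hat H_c+\hat V$ at temperature $T=1/\beta>0$. We write $\hat\rho_b=\mathrm{Tr}_c\hat\rho$. The memory starts in its ground state $|m_0\rangle$. The strokes are those of Ref. [7]:

1. A unitary on the charger and memory, followed by a projective reading of the memory, implements operators $M_j$ on the charger, with $\sum_jM_j^\dagger M_j=1$. Outcome $j$ has probability $p_j$. It leaves the battery and charger in $\hat\rho^{(j)}=M_j\hat\rho M_j^\dagger/p_j$, with battery marginal $\hat\rho_b^{(j)}$.
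2. A quench removes $\hat V$.
3. A unitary $\hat U_j$ takes $\hat\rho_b^{(j)}$ to its passive state $\hat\sigma_j$, which is diagonal in $\{|i\rangle\}$ with nonincreasing populations. The mean energy delivered is the daemonic ergotropy $\mathcal E$.
4. The ergotropy $\mathcal E_m$ of the averaged memory state is extracted.
5. A quench restores $\hat V$, and the battery and charger thermalize.
6. The memory is reset at a work cost $W_{\rm reset}$.

The work in each isolated stroke is the change of mean energy. With $\hat\tau_j=\hat U_j\hat\rho^{(j)}\hat U_j^\dagger$, the total work minus the extracted energy is [7]

$$W_{\rm diss}=\sum_jp_j\mathrm{Tr}[\hat H(\hat\tau_j-\hat\rho)]+W_{\rm reset}+\Delta E_m. \tag{1}$$

Here $\Delta E_m$ is the energy of the memory's passive state above $|m_0\rangle$. Resetting the memory on its own requires

$$W_{\rm reset}+\Delta E_m\ge TH(X^m),\qquad H(X^m)=-\sum_jp_j\ln p_j, \tag{2}$$

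with equality for reversible erasure [13,17]. We use the efficiency

$$\eta=\frac{\mathcal E}{\mathcal E+W_{\rm diss}}, \tag{3}$$

which is that of Ref. [7] for a degenerate memory. Section II B 2 includes $\mathcal E_m$.

Fix $\hat H_b$, $T$ and $0<\mathcal E<\Delta$. Let $\Sigma_*(\mathcal E)$ be the infimum of $\beta W_{\rm diss}$ over all cycles that deliver $\mathcal E$. Let $\Sigma_0(\mathcal E)$ be the infimum over unmeasured cycles, meaning those with a single outcome. These include the cycle of Ref. [4] with any choice of phases, even if a unitary is also applied to the charger.

### B. Daemonic quantum battery

Let $S$ be the von Neumann entropy and $I=S(\hat\rho)-\sum_jp_jS(\hat\rho^{(j)})$. The bound of Ref. [7] is

$$W_{\rm diss}\ge T[H(X^m)-I]\ge0. \tag{4}$$

Appendix A strengthens it to

$$W_{\rm diss}\ge T[H(X^m)-I]+T\sum_jp_jD(\hat\sigma_j\|\hat\rho_b), \tag{5}$$

where $D$ is the relative entropy. The added term involves only the battery. For every ensemble of full-rank battery states diagonal in $\{|i\rangle\}$, Section III gives cycles with $I=H(X^m)$ that come arbitrarily close to equality in (5).

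We call a probability vector $\sigma$ passive if $\sigma_1\ge\dots\ge\sigma_d$. A passive $\sigma$ majorizes $r$, written $\sigma\succ r$, if $\sum_{i\in A}r_i\le\sum_{i=1}^{|A|}\sigma_i$ for every set $A$ of levels. Our main result is

$$\Sigma_*(\mathcal E)=\min\Big\{D(\sigma\|r):\ \sigma\text{ passive},\ \ \sigma\succ r,\ \ \sum_i\epsilon_i(r_i-\sigma_i)=\mathcal E\Big\}, \tag{6}$$

where $\sigma$ and $r$ are probability vectors. Appendix A proves the lower bound and Appendix B the upper bound. The supremum of the efficiency is therefore

$$\eta_*(\mathcal E,T)=\frac{\mathcal E}{\mathcal E+T\Sigma_*(\mathcal E)}. \tag{7}$$

The constraints in (6) are linear and $D$ is jointly convex. Thus an optimization over chargers of unbounded size reduces to a convex problem in $2d$ variables that does not depend on $T$. A memory with $d$ states suffices.

#### 1. Particular case: a battery without ergotropy

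Suppose that $\hat\rho_b$ is required to be the Gibbs state $r^\beta$ of $\hat H_b$, so that the unmeasured cycle delivers nothing. For $\mathcal E$ below the mean energy of $r^\beta$, let $r^{\beta'}$ be the Gibbs state whose mean energy is lower by $\mathcal E$. Among all $\sigma$ with that energy, it has the largest entropy, so it minimizes $D(\sigma\|r^\beta)$. It also majorizes $r^\beta$, because $r_i^{\beta'}/r_i^\beta$ is nonincreasing in $i$. Appendices A and B then give

$$\sup\eta=\frac{\mathcal E}{T[S(r^\beta)-S(r^{\beta'})]}. \tag{8}$$

#### 2. Comments on the memory's ergotropy

Reference [7] also counts $\mathcal E_m$ as output. If the memory's spectrum has width $\Delta_m$, then $\mathcal E_m\le\Delta_m$. Equality holds for a memory with $d$ levels at zero and $d$ levels at $\Delta_m$ that stores the outcomes in the upper ones. With reversible erasure, Eq. (1) does not depend on this choice. Hence

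$$\sup\frac{\mathcal E+\mathcal E_m}{\mathcal E+\mathcal E_m+W_{\rm diss}}=\frac{\mathcal E+\Delta_m}{\mathcal E+\Delta_m+T\Sigma_*(\mathcal E)}. \tag{9}$$

A measurement with one certain outcome can also store and return $\Delta_m$. We therefore compare cycles through (3), which gives no credit for that energy.

#### 3. Comments on other ways of resetting the memory

A reset that uses correlations with the charger can cost less than (2) [18]. In the Ising chain of Ref. [7], the memory holds a copy of one charger spin in the measured basis. Immediately after stroke 4, one can undo the extraction of $\mathcal E_m$ and repeat the CNOT gate. This is Bennett's uncomputation. It resets the memory, leaves the charger unchanged, and lowers $W_{\rm diss}$ by exactly $TH(X^m)$ relative to reversible erasure.

Such resets help a given device, but Appendix A shows that they cannot go below $T\Sigma_*(\mathcal E)$. The optimum (7) is the same with or without them.

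### C. Comparing measured and unmeasured cycles

Let $u_k$ be the uniform distribution on the first $k$ levels, and let $\mathrm{Var}_\sigma$ be the energy variance in $\sigma$. The passive vectors are the mixtures of the $u_k$. Define

$$v_*=\max_{\sigma\ \rm passive}\mathrm{Var}_\sigma,\qquad v_0=\max_k\mathrm{Var}_{u_k}. \tag{10}$$

Appendix C proves

$$\mathcal E\le\sqrt{2v_*\Sigma_*}+\Delta\,\Sigma_*, \tag{11}$$

$$\mathcal E\le\sqrt{2v_0\Sigma_0}+\Delta\,\Sigma_0. \tag{12}$$

Inequality (12) holds for every unmeasured cycle, including those with coherence and entanglement. The difference between the two bounds is the source of the daemonic advantage. Mixing the $u_k$ can produce a much larger variance than any one of them has, and only a measured cycle can use it.

Appendix C also shows that (11) is exact at small output:

$$\lim_{\mathcal E\to0}\frac{\Sigma_*(\mathcal E)}{\mathcal E^2}=\frac1{2v_*}. \tag{13}$$

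In terms of $\mu_1=d^{-1}\sum_i\epsilon_i$ and $\mu_2=d^{-1}\sum_i\epsilon_i^2$,

$$v_*=\begin{cases}\mu_2^2/(4\mu_1^2),&\mu_2\le2\mu_1^2,\\ \mu_2-\mu_1^2,&\mu_2\ge2\mu_1^2.\end{cases} \tag{14}$$

At finite output, it gives the upper bound

$$\Sigma_*(\mathcal E)\le2x\,\mathrm{artanh}\,x\le\frac{2x^2}{1-x^2},\qquad x=\mathcal E/\mu_1<1. \tag{15}$$

## III. A pointer and free registers as an optimal charger

Fix probabilities $p_1,\dots,p_n>0$ and strictly positive probability vectors $\rho_j(a)$ on the battery levels $a$. Put $r=\sum_jp_j\rho_j$. Choose permutations $\pi_j$ such that $\rho_j(a)=\sigma_j(\pi_j(a))$ with $\sigma_j$ passive. We build a cycle that has exactly these outcome probabilities and conditional states.

The model has two parameters: an integer $L\ge1$, and a number $\xi$ with $0<\xi<\min_{j,a}\rho_j(a)/r(a)$. The charger consists of a pointer with states $k=1,\dots,d$ and of $d$ rows of registers. Row $k$ contains $L$ registers with values $y_{k,\ell}\in\{1,\dots,n\}$, where $\ell=0,\dots,L-1$. Define

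$$\begin{aligned}
P(a,k)&=r(a)\,[(1-\xi)\delta_{ak}+\xi r(k)],\\
Q_k(j)&=\frac{p_j[\rho_j(k)-\xi r(k)]}{(1-\xi)\,r(k)},\\
\gamma_{k,\ell}(y)&=(1-\ell/L)\,Q_k(y)+(\ell/L)\,\delta_{y,1}.
\end{aligned} \tag{16}$$

For $\ell<L$ these are all strictly positive probability distributions. We take

$$\hat H_c=-T\sum_{k,\ell}\ln\gamma_{k,\ell}(\hat y_{k,\ell}),\qquad
\hat V=-\sum_{a,k}[T\ln P(a,k)+\epsilon_a]\,|a,k\rangle\langle a,k|. \tag{17}$$

In equilibrium, the battery and pointer have distribution $P$, so the pointer nearly copies the battery level. The registers are independent, with distributions $\gamma_{k,\ell}$.

The measurement reads the first register of the row selected by the pointer:

$$M_j|k;\mathbf y\rangle=\delta_{j,y_{k,0}}\,|\pi_j(k);\mathbf y'\rangle. \tag{18}$$

Here $\mathbf y'$ is $\mathbf y$ with row $k$ replaced by $(y_{k,1},\dots,y_{k,L-1},1)$. For fixed $j$, the map is injective on the basis states with $y_{k,0}=j$. Hence $M_j^\dagger M_j$ is the projector on those states, and $\sum_jM_j^\dagger M_j=1$. These projectors commute with $\hat\rho$, so $I=H(X^m)$ and the bound (4) is zero.

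The extraction unitary is $\hat U_j|a\rangle=|\pi_j(a)\rangle$, and the memory is erased reversibly. Appendix B shows that

$$\beta W_{\rm diss}=\sum_jp_jD(\sigma_j\|r)+O(\xi)+O\!\left(\frac{\ln L}{L}\right) \tag{19}$$

as $\xi\to0$ and $L\to\infty$, with constants that depend only on the ensemble.

Each part of (18) removes one cost. Permuting the pointer keeps it aligned with the discharged battery, so reconnection stays cheap although $\hat V$ grows as $T\ln(1/\xi)$. Shifting the row draws work from the registers, which pays for erasing the part of the record that carries no information about the battery.

## IV. Results

### A. One spin

Let $d=2$ and $x=\mathcal E/\Delta$. Appendix D solves (6) in terms of a parameter $t>0$:

$$x=\frac t2\Big[1-\Big(\coth t-\frac1t\Big)^2\Big],\qquad
\Sigma_*=\ln\frac t{\sinh t}+t\coth t-\frac{t^2}{\sinh^2t}. \tag{20}$$

This curve is known in information theory as Vajda's tight form of Pinsker's inequality, in the parametrization of Fedotov, Harremoës and Topsøe [19]. It bounds every measurement on every site of the chain in Ref. [7], with $\Delta=2h_b$.

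The unmeasured optimum is also exact, and it is strictly worse:

$$\Sigma_0=2x\,\mathrm{artanh}\,x>\Sigma_*,\qquad0<x<1. \tag{21}$$

Thus, at every temperature and output, some daemonic cycle is more efficient than all unmeasured cycles.

For $x\ge0.7$, a charger of one spin is enough. Keep only the pointer in (17), with $r=(1-x,x)$, and use $M_1=|1\rangle\langle1|$ and $M_2=|1\rangle\langle2|$. As $\xi\to0$, the output tends to $x\Delta$ and $\beta W_{\rm diss}$ tends to $-\ln(1-x)$, which is below $\Sigma_0$.

### B. $N$ spins

Now let the battery consist of $N$ noninteracting spins with gap $\omega$, so that $\Delta=N\omega$. Appendix D gives

$$v_*=\frac{(N+1)^2\omega^2}{16},\qquad v_0=\frac{N\omega^2}{4}. \tag{22}$$

The variance available to a measured cycle is quadratic in $N$, while the other is linear. For these batteries (12) is also exact at small output, and

$$\lim_{\mathcal E\to0}\frac{\Sigma_0(\mathcal E)}{\Sigma_*(\mathcal E)}=\frac{(N+1)^2}{4N}. \tag{23}$$

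The separation persists at finite output. For $\omega\le\mathcal E<N\omega/2$, every unmeasured cycle has an efficiency $\eta_0$ satisfying the first inequality below, while the optimal daemonic efficiency satisfies the second:

$$\eta_0\le\Big[1+\frac{T}{2N\omega}\Big]^{-1},\qquad
\eta_*\ge\Big[1+\frac{8T\mathcal E}{N^2\omega^2-4\mathcal E^2}\Big]^{-1}. \tag{24}$$

Consequently, $\eta_0\to0$ and $\eta_*\to1$ whenever $N\omega\ll T\ll N^2\omega^2/\mathcal E$. For example, this happens as $N\to\infty$ with $\mathcal E=\sqrt N\,\omega$ and $T=N^{5/4}\omega$. At $N=10^4$, $\mathcal E=\omega$ and $T=5\times10^5\,\omega$, Eq. (24) gives $\eta_0\le1/26$ and $\eta_*>0.96$. The measurement work and the erasure are included, and the memory's ergotropy is not counted.

## V. Conclusions

We have determined the largest efficiency of a daemonic battery charged by thermalization, for every finite battery, temperature and output. The earlier inequality (4) is replaced by the exact optimum (6). The numerical evidence for a daemonic advantage is replaced by a comparison with all unmeasured cycles. The advantage is strict for one spin and grows without bound with the number of spins.

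The results assume sudden switching of the coupling, as in Ref. [7]. The optimum is approached with engineered chargers and strong couplings, which involve many spins when $N$ is large. We have not optimized the measurement for a prescribed Hamiltonian such as the Ising chain. For such a system, Eqs. (5), (6) and (12) are bounds, and we do not claim that they are attained.

## Appendix A: Proofs of inequality (5) and of the lower bound in (6)

For any state $\hat\tau$, the Gibbs form of $\hat\rho$ gives

$$\beta\,\mathrm{Tr}[\hat H(\hat\tau-\hat\rho)]=D(\hat\tau\|\hat\rho)+S(\hat\tau)-S(\hat\rho).$$

We insert this in (1) and use (2) and $S(\hat\tau_j)=S(\hat\rho^{(j)})$:

$$\beta W_{\rm diss}\ge H(X^m)-I+\sum_jp_jD(\hat\tau_j\|\hat\rho).$$

Tracing out the charger cannot increase $D$ [14], and $\mathrm{Tr}_c\hat\tau_j=\hat\sigma_j$. This proves (5).

Let $\hat\sigma=\sum_jp_j\hat\sigma_j$. It is diagonal, and its diagonal $\sigma$ is passive. Let $r_i=\langle i|\hat\rho_b|i\rangle$. Using $H(X^m)\ge I$ from (4), then convexity of $D$, then monotonicity under dephasing, we obtain

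$$\beta W_{\rm diss}\ge\sum_jp_jD(\hat\sigma_j\|\hat\rho_b)\ge D(\hat\sigma\|\hat\rho_b)\ge D(\sigma\|r). \tag{A1}$$

Since the measurement acts on the charger, $\hat\rho_b=\sum_jp_j\hat\rho_b^{(j)}$. Therefore $\mathcal E=\sum_i\epsilon_i(r_i-\sigma_i)$. Any $k$ diagonal entries of $\hat\rho_b^{(j)}$ sum to at most its $k$ largest eigenvalues [20], which are the first $k$ entries of $\hat\sigma_j$. Averaging over $j$ gives $\sigma\succ r$. The pair $(\sigma,r)$ is thus admissible in (6), which proves the lower bound.

Choosing a different basis of a degenerate level for each outcome would not help. The choice affects the first sum in (A1) only through $-\mathrm{Tr}[\hat\sigma_j\ln\hat\rho_b]$. For all $j$ at once, this is minimized by diagonalizing the restriction of $-\ln\hat\rho_b$ to each level, in increasing order.

Finally, consider any reset that uses the charger and the bath but leaves the battery's state unchanged. Let $F$ be the nonequilibrium free energy of the battery, charger and memory. Unitaries and quenches have $W=\Delta F$. Reading the memory cannot lower the entropy of the averaged state, so it has $W\ge\Delta F$. Strokes in contact with the bath also have $W\ge\Delta F$ [13].

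After the reset and reconnection, and before the final thermalization, the state is $\hat\rho'\otimes|m_0\rangle\langle m_0|$ with $\mathrm{Tr}_c\hat\rho'=\hat\sigma$. Summing over the strokes gives $\beta W_{\rm diss}\ge D(\hat\rho'\|\hat\rho)\ge D(\hat\sigma\|\hat\rho_b)$. The lower bound in (6) follows as before.

## Appendix B: Proofs of equality (19) and of the upper bound in (6)

Given the pointer value $k$, the outcome has distribution $Q_k$. Equation (16) gives $\sum_kr(k)Q_k(j)=p_j$, and hence

$$\sum_kP(a,k)Q_k(j)=(1-\xi)r(a)Q_a(j)+\xi r(a)p_j=p_j\rho_j(a).$$

The conditional battery states are therefore exactly $\rho_j$, and $\hat U_j$ extracts their ergotropy. We now evaluate (1).

*Registers.* The pointer takes the value $k$ with probability $r(k)$. In that case, and averaged over $j$, register $\ell$ of row $k$ changes from $\gamma_{k,\ell}$ to $\gamma_{k,\ell+1}$, where $\gamma_{k,L}(y)=\delta_{y,1}$. The energy change of the row, in units of $T$, is

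$$\sum_{\ell=0}^{L-1}\big[D(\gamma_{k,\ell+1}\|\gamma_{k,\ell})+S(\gamma_{k,\ell+1})-S(\gamma_{k,\ell})\big]=\chi_k-S(Q_k),$$

where $\chi_k$ is the sum of the relative entropies. We use $D(f\|g)\le\sum_y(f_y-g_y)^2/g_y$ and $\gamma_{k,\ell}\ge(1-\ell/L)Q_k$ to obtain

$$0\le\chi_k\le\sum_{\ell=0}^{L-1}\frac1{L(L-\ell)}\Big[\frac1{Q_k(1)}-1\Big]\le\frac{1+\ln L}{L\,Q_k(1)}.$$

Since $r(k)Q_k(j)=p_j\rho_j(k)+O(\xi)$, the registers contribute

$$\sum_{j,a}p_j\rho_j(a)\ln\frac{p_j\rho_j(a)}{r(a)}+O(\xi)+O\!\left(\frac{\ln L}L\right). \tag{B1}$$

*Battery and pointer.* The pair $(a,k)$ becomes $(\pi_j(a),\pi_j(k))$. Its mean energy change, in units of $T$, is

$$\sum_{a,k,j}P(a,k)Q_k(j)\ln\frac{P(a,k)}{P(\pi_j(a),\pi_j(k))}.$$

If $a\ne k$, then $\pi_j(a)\ne\pi_j(k)$, and $\xi$ cancels inside the logarithm. These terms have total weight at most $\xi$, so they contribute $O(\xi)$. The terms with $a=k$ give

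$$\sum_{j,a}p_j\rho_j(a)\ln\frac{r(a)}{r(\pi_j(a))}+O(\xi). \tag{B2}$$

*Memory.* Reversible erasure contributes $-\sum_jp_j\ln p_j$.

Adding this to (B1) and (B2), the leading term is

$$\sum_{j,a}p_j\rho_j(a)\ln\frac{\rho_j(a)}{r(\pi_j(a))}=\sum_jp_jD(\sigma_j\|r).$$

This proves (19).

Now take a pair $(\sigma,r)$ admissible in (6), with $\sigma$ strictly positive. Since $\sigma\succ r$, the vector $r$ is a convex combination of permutations of $\sigma$ [20]. By Carathéodory's theorem, at most $d$ permutations are needed. We use them as the $\rho_j$. Then every $\sigma_j$ equals $\sigma$, the output is exactly $\mathcal E$, and (19) gives $\Sigma_*(\mathcal E)\le D(\sigma\|r)$.

It remains to remove the positivity assumption. Let $e_i$ denote the unit vector on level $i$. The pair $(e_1,(1-x')e_1+x'e_d)$ has output $x'\Delta$. Choosing $\mathcal E/\Delta<x'<1$ and mixing this pair with $(u_d,u_d)$ gives a strictly positive admissible pair $(\sigma^\circ,r^\circ)$ with output $\mathcal E$.

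The minimum in (6) is therefore finite. It is attained because the admissible set is compact and $D$ is lower semicontinuous. Mix a minimizer with $(\sigma^\circ,r^\circ)$, giving the latter weight $\theta$. The result is admissible and strictly positive. By convexity, its relative entropy exceeds the minimum by at most $\theta D(\sigma^\circ\|r^\circ)$. Letting $\theta\to0$ completes the proof of (6). $\square$

## Appendix C: Proofs of relations (11)–(15)

We use an elementary inequality of Bernstein type [21]. Let $\psi(y)=y-1-\ln y$ for $y>0$, and let $\delta^+=\max(\delta,0)$. For every real $\delta$,

$$\delta\,(y-1)\le|\delta|\sqrt{2\psi(y)}+\delta^+\psi(y). \tag{C1}$$

For $y\le1$, this follows from $\psi\ge(1-y)^2/2$. For $y>1$, it follows from $y-1=\ln y+\psi$ and $\psi\ge(\ln y)^2/2$.

**Inequality (11).** By Appendix B it suffices to consider strictly positive admissible pairs. Put $y_i=r_i/\sigma_i$ and $\delta_i=\epsilon_i-\sum_k\sigma_k\epsilon_k$. Then $D(\sigma\|r)=\sum_i\sigma_i\psi(y_i)$ and $\mathcal E=\sum_i\sigma_i\delta_i(y_i-1)$. Inequality (C1) and the Cauchy–Schwarz inequality give $\mathcal E\le\sqrt{2\,\mathrm{Var}_\sigma D}+\Delta D$, which implies (11).

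**Inequality (12).** For one outcome, (A1) gives $\beta W_{\rm diss}\ge D_0\equiv D(\hat\sigma\|\hat\rho_b)$, where $\hat\sigma$ is the passive state of $\hat\rho_b$. Let $\sigma_1\ge\dots\ge\sigma_d>0$ be their common eigenvalues, and let $|\phi_k\rangle$ be the corresponding eigenvectors of $\hat\rho_b$. The matrix $B_{ik}=|\langle i|\phi_k\rangle|^2$ is doubly stochastic. With $y_{ik}=\sigma_k/\sigma_i$,

$$D_0=\sum_{i,k}B_{ik}\sigma_i\,\psi(y_{ik}),\qquad
\mathcal E=\sum_{i,k}B_{ik}\sigma_i\,\epsilon_i\,(y_{ik}-1). \tag{C2}$$

The idea is to subtract from each $\epsilon_i$ a reference energy that depends on the population $\sigma_i$. For $0<s\le\sigma_1$, let $n(s)$ be the number of indices with $\sigma_i\ge s$. Let $\bar\epsilon(s)$ be the mean energy in $u_{n(s)}$, and define

$$g(s)=\frac1s\int_0^s\bar\epsilon(s')\,ds',\qquad g_i=g(\sigma_i).$$

Then $0\le g\le\Delta$, and $s\,g(s)$ is nondecreasing. Jensen's inequality and $\int_0^{\sigma_1}n(s)\,ds=1$ give

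$$\sum_i\sigma_i(\epsilon_i-g_i)^2\le\sum_i\int_0^{\sigma_i}[\epsilon_i-\bar\epsilon(s)]^2ds=\int_0^{\sigma_1}n(s)\,\mathrm{Var}_{u_{n(s)}}\,ds\le v_0. \tag{C3}$$

Because $s\,g(s)$ is nondecreasing, we have $\int_{\sigma_i}^{\sigma_k}g(s)\,ds\ge\sigma_ig_i\ln y_{ik}$ for either order of the endpoints. Because $B$ is doubly stochastic, $\sum_{i,k}B_{ik}\int_{\sigma_i}^{\sigma_k}g(s)\,ds=0$. Hence

$$\sum_{i,k}B_{ik}\sigma_ig_i\ln y_{ik}\le0.$$

Subtracting this nonpositive quantity from $\mathcal E$ in (C2) gives

$$\mathcal E\le\sum_{i,k}B_{ik}\sigma_i\big[(\epsilon_i-g_i)(y_{ik}-1)+g_i\psi(y_{ik})\big].$$

We apply (C1) and note that $(\epsilon_i-g_i)^++g_i\le\Delta$. The Cauchy–Schwarz inequality with weights $B_{ik}\sigma_i$, together with (C2) and (C3), yields

$$\mathcal E\le\sqrt{2v_0D_0}+\Delta D_0.$$

The right side increases with $D_0$, so (12) follows.

**Equality (13).** Inequality (11) gives $\liminf\Sigma_*/\mathcal E^2\ge1/(2v_*)$. Conversely, take a strictly positive, strictly decreasing $\sigma$ and put $r_i=\sigma_i(1+\lambda\delta_i)$, with $\delta_i$ as above. For small $\lambda>0$, the vector $r$ is positive and decreasing. Also $\sum_{i\le k}\sigma_i\delta_i\le0$ for every $k$, so $\sigma\succ r$. This pair has $\mathcal E=\lambda\mathrm{Var}_\sigma$ and $D=\lambda^2\mathrm{Var}_\sigma/2+O(\lambda^3)$. Such $\sigma$ are dense among the passive vectors, which proves (13).

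**Equality (14).** Let $w=\min\{1,\mu_2/(2\mu_1^2)\}$. The passive vector $(1-w)e_1+wu_d$ has variance $w\mu_2-w^2\mu_1^2$, which is the value in (14).

For the upper bound, put $c=w\mu_1$ and $z_i=(\epsilon_i-c)^2$. Let $A_k$ be the average of $z_1,\dots,z_k$. If $A_k>A_1=c^2$, then $\epsilon_k>2c$. In that case $z_l\ge z_k\ge A_k$ for all $l>k$, so $A_d\ge A_k$. Every passive $\sigma$ is a mixture of the $u_k$, and therefore

$$\mathrm{Var}_\sigma\le\sum_i\sigma_iz_i\le\max\{A_1,A_d\}=\max\{c^2,\ \mu_2-2c\mu_1+c^2\}.$$

In both cases of (14), this maximum equals the stated value.

**Inequality (15).** Take

$$\sigma=\tfrac{1+x}2e_1+\tfrac{1-x}2u_d,\qquad r=\tfrac{1-x}2e_1+\tfrac{1+x}2u_d.$$

The vector $r$ is a mixture of $\sigma$ and $u_d$, so $\sigma\succ r$. The output is $x\mu_1$. By monotonicity, $D(\sigma\|r)$ is at most the relative entropy of the mixing weights, which is $2x\,\mathrm{artanh}\,x$. The second inequality in (15) follows term by term from the power series.

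## Appendix D: Derivations for the spin batteries

**One spin, with measurement.** The admissible pairs are $\sigma=(1-s,s)$ and $r=(1-q,q)$, with $q=s+x$ and $0\le s\le(1-x)/2$. The function $f(s)=D(\sigma\|r)$ is convex. With $a=(1-s)/(1-q)$ and $b=s/q$,

$$f'(s)=a-b-\ln(a/b).$$

This tends to $-\infty$ as $s\to0$. At $s=(1-x)/2$, we have $b=1/a$ with $a>1$, so $f'=a-1/a-2\ln a>0$. The minimum is thus interior, and it is strictly below the endpoint value $2x\,\mathrm{artanh}\,x$.

At the minimum, set $2t=a-b=\ln(a/b)$. Then $a=t(\coth t+1)$ and $b=t(\coth t-1)$. Normalization, $a(1-q)+bq=1$, gives $q=(a-1)/(2t)$. Substituting in $x=q(1-b)$ and $f=(1-s)\ln a+s\ln b$ gives (20).

**One spin, without measurement.** Let the Bloch vector of $\hat\rho_b$ have length $R$ and make an angle $\vartheta$ with that of the ground state. Then $x=R(1-\cos\vartheta)/2\le R$, and

$$D_0=R(1-\cos\vartheta)\,\mathrm{artanh}\,R=2x\,\mathrm{artanh}\,R\ge2x\,\mathrm{artanh}\,x.$$

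The value $\beta W_{\rm diss}=2x\,\mathrm{artanh}\,x$ is attained with $\hat\rho_b=\mathrm{diag}(\frac{1-x}2,\frac{1+x}2)$ and $\hat V=-T\ln\hat\rho_b-\hat H_b$. This proves (21).

**Charger of one spin.** Outcome 2 flips both the battery and the pointer, while outcome 1 flips neither. As in (B2), the energy change tends to $Tx\ln[x/(1-x)]$. Adding the erasure cost $-T[x\ln x+(1-x)\ln(1-x)]$ gives $-T\ln(1-x)$.

This is below $T\Sigma_0$ exactly when $-(1-x)\ln(1-x)<x\ln(1+x)$. At $x=0.7$ the left side is below $0.362$ and the right side is above $0.371$. For larger $x$, the left side decreases and the right side increases.

**Equation (22).** For $N$ spins, $\mu_1=N\omega/2$ and $\mu_2=N(N+1)\omega^2/4$, so (14) gives $v_*$. The distribution $u_d$ has variance $N\omega^2/4$. That no $u_k$ exceeds this is a known property of ultra-log-concave distributions [22], and we include a proof.

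Under $u_k$, the number $n$ of excitations has probabilities $w_n\propto\binom Nn f_n$, where $f=(1,\dots,1,\theta,0,\dots)$ and $0<\theta\le1$. On the support, $c_n=f_{n+1}/f_n$ is nonincreasing, and $(n+1)w_{n+1}=(N-n)c_nw_n$. Write $\bar n=\langle n\rangle$, $\nu=N-\bar n$ and $K=\langle n(N-n)\rangle$. The recursion gives

$$\bar n=\langle(N-n)c_n\rangle,\qquad K=\langle(N-n)(N-n-1)c_n\rangle.$$

Both $c_n$ and $N-n-1$ are nonincreasing. Chebyshev's sum inequality with weights $(N-n)w_n$ gives

$$K\nu\ge\bar n\,\langle(N-n)(N-n-1)\rangle=\bar n\,[(N-1)\nu-K].$$

Thus $K\ge\bar n\nu(N-1)/N$. The variance of $n$ equals $\bar n\nu-K$, which is at most $\bar n\nu/N\le N/4$.

**Equation (23).** Inequality (12) gives $\liminf\Sigma_0/\mathcal E^2\ge2/(N\omega^2)$. Running the optimal unmeasured cycle on each spin gives $\Sigma_0\le2Nx\,\mathrm{artanh}\,x$ with $x=\mathcal E/(N\omega)$, which matches this limit. Combining it with (13) and (22) gives (23).

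**Equation (24).** Put $\kappa=\mathcal E/\omega\ge1$ and $z=N\Sigma_0$. Inequality (12) reads $\kappa\le\sqrt{z/2}+z$. If $z<\kappa/2$, the right side would be less than $\sqrt\kappa/2+\kappa/2\le\kappa$, a contradiction. Hence $\Sigma_0\ge\mathcal E/(2N\omega)$, which gives the first inequality. The second follows from (7) and (15) with $x=2\mathcal E/(N\omega)$. $\square$
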